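\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Pp}{\mathcal{P}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\defeq}{\vcentcolon=}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Willmore flow with Dirichlet boundary conditions: a short proof]{A short proof of the convergence of the Willmore flow with Dirichlet boundary conditions}
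\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlierf showed that the Willmore flow of a cylindrical surface of revolution with Dirichlet boundary conditions exists for all times, stays embedded and converges if initially $\int|A^0|^2\dd\mu\leq 8\pi$. We give a short proof of this theorem. One identity for the distance function in $\H^2$ yields both embeddedness and an explicit length bound for the profile curves. The curvature is controlled by a scalar energy estimate, and a shooting argument reduces convergence to the classical \L ojasiewicz inequality in three variables. The flow turns out to converge without reparametrization. We also recover the sharpness of the threshold.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f\colon\Sigma\to\R^3$ be an immersion of a compact oriented surface with boundary. We write $\nu$ for its unit normal, $\mu$ for its area measure, $\Delta$ for its Laplace--Beltrami operator, $H$ for the mean of its principal curvatures and $A^0$ for the trace-free part of its second fundamental form. The \emph{Willmore energy} and its trace-free counterpart are
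\[
\W(f)\defeq\int_\Sigma H^2\dd\mu\qquad\text{and}\qquad\W_0(f)\defeq\int_\Sigma|A^0|^2\dd\mu .
\]
The $L^2$-gradient of $\W$ is $(\Delta H+|A^0|^2H)\nu$. Below the energy $8\pi$, the associated gradient flow converges for spheres, by Kuwert--Sch\"atzle \cite{KS04}, and for tori of revolution, by Dall'Acqua--M\"uller--Sch\"atzle--Spener \cite{DMSS}.

A counterpart with boundary is due to Schlierf \cite{S}. It concerns the cylinder $\Sigma=[0,1]\times\S^1$ and the surfaces of revolution
\[
f_u(x,\varphi)\defeq\big(u^{(1)}(x),\,u^{(2)}(x)\cos\varphi,\,u^{(2)}(x)\sin\varphi\big)
\]
generated by immersed curves $u\colon[0,1]\to\H^2=\R\times(0,\infty)$. The purpose of this article is to give a simpler proof of his result. Below, $\eta$ is the outer unit conormal. A \emph{solution} is a smooth family of immersions, and it is \emph{maximal} if it has no extension to a longer time interval.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{S}}]\label{thm:main}
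Suppose that the immersion $u_0\colon[0,1]\to\H^2$ satisfies $\W_0(f_{u_0})\leq8\pi$, which is the same as
\begin{equation}\label{eq:thresh}
\W(f_{u_0})\leq4\pi-2\pi\frac{\partial_xu_0^{(2)}}{|\partial_xu_0|}\Big|_0^1 .
\end{equation}
Let $f\colon[0,T)\times\Sigma\to\R^3$ be a maximal solution of
\begin{equation}\label{eq:flow}
\begin{cases}
\partial_tf=-(\Delta H+|A^0|^2H)\nu&\text{in }[0,T)\times\Sigma,\\
f(0,\cdot)=f_{u_0}&\text{in }\Sigma,\\
f=f_{u_0}\ \text{ and }\ \frac{\partial f}{\partial\eta}=\frac{\partial f_{u_0}}{\partial\eta}&\text{on }[0,T)\times\partial\Sigma.
\end{cases}
\end{equation}
Then $T=\infty$, each $f(t,\cdot)$ is an embedded surface of revolution, and $f(t,\cdot)$ converges smoothly to an embedded Willmore surface of revolution as $t\to\infty$.
\end{theorem}

In \cite{S}, convergence is obtained up to reparametrization; here none is needed. As there, global existence and convergence hold more generally whenever the hyperbolic length $\Ll$ of the profile curves stays bounded, see Theorems~\ref{thm:global} and~\ref{thm:conv}.

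Hyperbolic geometry enters through the elastic energy $\E(u)\defeq\int\kappa^2\dd s$, where $\kappa$ is the hyperbolic curvature. By an observation that goes back to \cite{BG},
\begin{equation}\label{eq:BG}
\W_0(f_u)=\pi\E(u)\qquad\text{and}\qquad\W(f_u)=\frac\pi2\E(u)-2\pi\frac{\partial_xu^{(2)}}{|\partial_xu|}\Big|_0^1 ,
\end{equation}
so the hypothesis of Theorem~\ref{thm:main} reads $\E(u_0)\leq8$.

The threshold for convergence was later raised by Eichmann \cite{E24}, using the classification of elastica, and by Schlierf \cite{S24}, using varifolds. Both papers establish a length bound and thereby reduce the problem to the analysis in \cite{S}. We do not treat their larger threshold. For tori, a one-dimensional approach by weighted estimates and iterated blow-ups is developed in \cite{DMRS}. The closest earlier argument is thus the one in \cite{S}. We keep its three stages and change them as follows.

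\emph{Length and embeddedness.} In \cite{S}, the length bound comes from a contradiction argument in the spirit of \cite{EG} and an area estimate. Embeddedness is proved separately, by the direct method, the explicit parametrization of hyperbolic elastica and estimates for elliptic integrals. We obtain both by differentiating the distance to one point of the curve twice.

\begin{theorem}\label{thm:geo}
Let $u\in W^{2,2}([0,1],\H^2)$ be an immersion.
\begin{enumerate}[(a)]
\item If $u$ is not injective, then $\E(u)\tanh(\Ll(u)/2)\geq8$. In particular, $u$ is embedded if $\E(u)\leq8$.
\item If $\E(u)<8$, then $\displaystyle\Ll(u)\leq\dist_{\H^2}(u(0),u(1))+\frac{4\E(u)}{8-\E(u)}$.
\end{enumerate}
\end{theorem}

The proof completes a square, much as Simon's proof \cite{Si93} of the Li--Yau inequality \cite{LY} does. Related inequalities, with $\log u^{(2)}$ in the role of the distance, are used in \cite{EG}, \cite{S} and \cite[Section 2.2]{S23}.

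\emph{Curvature bounds.} Like \cite{S}, we use the interpolation method of Dziuk--Kuwert--Sch\"atzle \cite{DKS} and Lin's idea \cite{Lin} of working with time derivatives, which inherit the boundary conditions. We estimate the second arc-length derivative of these scalar quantities. Then only the leading coefficient has to be tracked, and the cancellation of subleading terms arranged in \cite{S} is not needed.

\emph{Convergence.} The \L ojasiewicz--Simon inequality \cite{Si83} is obtained in \cite{S} along the lines of \cite{Ch,DPS}, through analytic maps between Sobolev spaces, Fredholm theory and normal graphs. We instead compare a curve with the solution of the Euler--Lagrange equation that has the same length and initial values. This leads to an analytic function on an open subset of $\R^3$. The resulting inequality holds at all large times, so we need neither a subconvergence result nor an argument trapping the flow near a critical point.

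Besides textbook facts on surfaces and ordinary differential equations, we use three classical results: the Gagliardo--Nirenberg inequality \eqref{eq:GN}, the finite-dimensional \L ojasiewicz inequality \eqref{eq:Loj}, and local well-posedness of scalar parabolic equations, stated in Appendix~\ref{app:wp}. No result of \cite{S} is used.

The sharpness of \eqref{eq:thresh} also has a short proof, which is not needed for Theorem~\ref{thm:main}. For the following boundary data, the right-hand side of \eqref{eq:thresh} is $0$.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{S}}]\label{thm:sharp}
If $u_0(0)=u_0(1)=(0,1)$ and $-\partial_su_0(0)=\partial_su_0(1)=(0,1)$, then the profile curves of any maximal solution of \eqref{eq:flow} have unbounded hyperbolic length. There are such solutions with arbitrarily small $\W(f_{u_0})$.
\end{theorem}

Section~\ref{sec:prelim} derives the equation for the profile curves and proves Theorem~\ref{thm:geo}. Global existence is shown in Section~\ref{sec:global}. Section~\ref{sec:conv} treats convergence and completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:opt}.

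\section{Preliminaries}\label{sec:prelim}

Let $y$ denote the second coordinate on $\H^2$, so that the metric is $g=y^{-2}\langle\cdot,\cdot\rangle$. Along an immersion $u$, we have $y=u^{(2)}$ and $\dd s=|\partial_xu|_g\dd x$. Subscripts $s$ and $t$ denote derivatives, and $\|\cdot\|_p$ is the norm of $L^p(\dd s)$. With a continuous real tangent angle $\vartheta$, the unit normal $N$ and the curvature $\kappa$, defined by $\nabla_s\partial_su=\kappa N$, satisfy
\begin{equation}\label{eq:frame}
\partial_su=y(\cos\vartheta,\sin\vartheta),\qquad N=y(-\sin\vartheta,\cos\vartheta),\qquad\vartheta_s=\kappa-\cos\vartheta .
\end{equation}
For a variation $\dot u=VN+W\partial_su$, differentiating \eqref{eq:frame} gives the standard formulae (cf.\ \cite{LS})
\begin{equation}\label{eq:var}
(\mathrm{d}s)^{\textstyle\cdot}=(W_s-\kappa V)\dd s,\qquad\dot\vartheta=V_s+V\sin\vartheta+W\vartheta_s,\qquad\dot\kappa=V_{ss}+(\kappa^2-1)V+W\kappa_s .
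\end{equation}
Set $G\defeq\kappa_{ss}+\frac12\kappa^3-\kappa$. Integration by parts yields $\dot\E=2\int GV\dd s+[2\kappa V_s-2\kappa_sV+\kappa^2W]_0^1$. By the formula for $\dot\vartheta$, each of $V$, $W$ and $V_s$ is a linear function of $(\dot u,\dot\vartheta)$. Hence
\begin{equation}\label{eq:first}
\dot\E=2\int GV\dd s+\Big[\big\langle\lambda(u,\vartheta,\kappa,\kappa_s),(\dot u,\dot\vartheta)\big\rangle\Big]_{x=0}^{x=1}
\end{equation}
for a fixed real analytic map $\lambda\colon\H^2\times\R^3\to\R^3$.

Since \eqref{eq:flow} does not depend on the sign of $\nu$, we may take for $\nu$ the rotation of $N/y$ about the axis. The principal curvatures of $f_u$ are then $\vartheta_s/y$ and $-\cos\vartheta/y$, and $\dd\mu=y^2\dd s\dd\varphi$. So $y^2|A^0|^2=\frac12\kappa^2$ and $y^2H^2=\frac14\kappa^2-(\sin\vartheta)_s$, which proves \eqref{eq:BG}. For variations supported in $(0,1)$, the identity $\dot\W=\frac\pi2\dot\E$ becomes
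\[
2\pi\int(\Delta H+|A^0|^2H)\,y^3V\dd s=\pi\int GV\dd s .
\]
Therefore, as in \cite[Theorem 4.1]{DS},
\begin{equation}\label{eq:grads}
\Delta H+|A^0|^2H=\frac{G}{2y^3}.
\end{equation}

By Lemma~\ref{lem:wp}(a), every solution of \eqref{eq:flow} has the form $f(t,\cdot)=f_{u(t)}$. We choose $\vartheta$ continuous in $(t,x)$. By \eqref{eq:grads}, the profile curves satisfy
\begin{equation}\label{eq:curve}
\partial_tu=VN,\qquad V=-aG,\qquad a\defeq\frac1{2y^4},\qquad(u,\vartheta)\text{ is independent of $t$ at }x=0,1.
\end{equation}
By \eqref{eq:var} and \eqref{eq:first}, we have $V=V_s=0$ at $x=0,1$, as well as
\begin{equation}\label{eq:diss}
\partial_t\partial_s=\partial_s\partial_t+\kappa V\partial_s\qquad\text{and}\qquad\frac{\dd}{\dd t}\E(u(t))=-2\int\frac{V^2}{a}\dd s\leq0 .
\end{equation}

\subsection{A-priori bounds and a Li--Yau inequality}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
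Parametrize $u$ by arc length on $[0,L]$. Let $d\defeq\dist_{\H^2}(u(0),\cdot)$ and $r\defeq d\circ u$. Wherever $r>0$, set $n\defeq\langle\nabla d,N\rangle_g$, so that $(r')^2+n^2=1$. There $r'$ is locally absolutely continuous. Since $\nabla^2d=\coth(d)\,(g-\nabla d\otimes\nabla d)$, we have almost everywhere
\begin{equation}\label{eq:key}
r''=n^2\coth r+\kappa n\geq-\tfrac14\kappa^2\tanh r .
\end{equation}
As $u$ is a $C^1$-curve of unit speed, $r'(s)\to1$ for $s\searrow0$.

(a) Immersions are locally injective. After passing to a subarc, which increases neither $\E$ nor $\Ll$, we may therefore assume that $u(L)=u(0)$ and that $r>0$ on $(0,L)$. Then $r\leq L/2$, and $r'(s)\to-1$ for $s\nearrow L$. Integrating \eqref{eq:key} gives $-2\geq-\frac14\E(u)\tanh(L/2)$.

(b) By (a), $r>0$ on $(0,L]$. Integrating \eqref{eq:key} over $(0,s)$ gives $1+r'(s)\geq2-\frac14\E(u)$. The identity in \eqref{eq:key} also shows $r''\geq n^2+\kappa n\geq\frac12(n^2-\kappa^2)$. Since $r'(L)\leq1$, it follows that $\int n^2\dd s\leq\E(u)$. Altogether,
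\[
\big(2-\tfrac14\E(u)\big)\big(L-r(L)\big)\leq\int_0^L(1+r')(1-r')\dd s=\int_0^Ln^2\dd s\leq\E(u).\qedhere
\]
\end{proof}

\section{Global existence}\label{sec:global}

In this section, $u(t)$ are the profile curves of a maximal solution of \eqref{eq:flow}. No bound on $\E(u_0)$ is imposed. The constants $c,C>0$ may depend on the solution and on the number of derivatives, but never on $t$.

\subsection{Evolution equations}

\begin{notation}
Write $\kappa_i\defeq\partial_s^i\kappa$. The letter $b$ stands for a smooth function of $(u,\vartheta)\in\H^2\times\R$ that is $2\pi$-periodic in $\vartheta$. For $w\geq0$, let $\Pp_w$ be the set of finite sums of monomials
\[
b\,\kappa_{i_1}\cdots\kappa_{i_l}\qquad\text{with}\qquad l\geq0\quad\text{and}\quad(i_1+\tfrac12)+\dots+(i_l+\tfrac12)\leq w .
\]
Thus $\Pp_v\Pp_w\subseteq\Pp_{v+w}$, and $\kappa_j\in\Pp_{j+1/2}$ does not occur in the monomials of $\Pp_j$.
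\end{notation}

\begin{lemma}\label{lem:rules}
We have $\partial_s\Pp_w\subseteq\Pp_{w+1}$ and $\partial_t\Pp_w\subseteq\Pp_{w+4}$. If $\psi\in b\kappa_j+\Pp_j$, then
\[
\psi_s\in b\kappa_{j+1}+\Pp_{j+1}\qquad\text{and}\qquad\psi_t\in-ab\kappa_{j+4}+\Pp_{j+4}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:frame}, $b_s\in\Pp_{1/2}$, and the product rule gives the claims on $\partial_s$. Since $V\in-a\kappa_2+\Pp_2$, \eqref{eq:var} now shows $b_t\in\Pp_{7/2}$ and $\partial_t\kappa\in-a\kappa_4+\Pp_4$. As $\kappa V\in\Pp_3$, the commutator in \eqref{eq:diss} yields $\partial_t\kappa_j\in-a\kappa_{j+4}+\Pp_{j+4}$ by induction. The product rule gives the claims on $\partial_t$.
\end{proof}

\subsection{Curvature bounds and global existence}

Assume now that
\begin{equation}\label{eq:len}
\sup_{t\in[0,T)}\Ll(u(t))<\infty .
\end{equation}
Then the curves stay in a compact subset of $\H^2$, so each coefficient $b$ is bounded and $c\leq a\leq C$. By \eqref{eq:diss}, $\|\kappa\|_2\leq C$. Moreover, $\Ll(u(t))\geq c$: this is clear if the two endpoints differ, and it follows from Theorem~\ref{thm:geo}(a) otherwise. The Gagliardo--Nirenberg inequality \cite{Ni} therefore holds with a constant independent of $t$. It states that, for smooth functions $h$, integers $0\leq i<k$ and $p\in\{2,\infty\}$,
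\begin{equation}\label{eq:GN}
\|\partial_s^ih\|_p\leq C\|h\|_2^{1-\sigma}\big(\|h\|_2+\|\partial_s^kh\|_2\big)^{\sigma},\qquad\sigma=\frac{i+\frac12-\frac1p}{k}.
\end{equation}

\begin{proposition}\label{prop:bounds}
If \eqref{eq:len} holds, then $\sup_{t\in[0,T)}\|\kappa_i\|_\infty<\infty$ for all $i\in\N_0$.
\end{proposition}

\begin{proof}
For $k\geq1$, set $\Lambda_k\defeq1+\|\kappa_k\|_2^{1/k}$. By \eqref{eq:GN}, $\|\kappa_i\|_2\leq C\Lambda_k^i$ for $i\leq k$, and $\|\kappa_i\|_\infty\leq C\Lambda_k^{i+1/2}$ for $i<k$. Hence each $P\in\Pp_w$ satisfies
\begin{equation}\label{eq:P}
\|P\|_\infty\leq C\Lambda_k^{w}\quad\text{if }w\leq k,\qquad\qquad\|P\|_2\leq C\Lambda_k^{w-1/2}\quad\text{if }\tfrac12\leq w\leq k+\tfrac12 .
\end{equation}
For the second bound, estimate one factor of highest order in $L^2$ and all others in $L^\infty$.

Fix $m\in\N_0$ and let $\psi\defeq\partial_t^mV$, $k\defeq4m+6$ and $b\defeq(-a)^{m+1}$. By Lemma~\ref{lem:rules},
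\begin{equation}\label{eq:psi}
\partial_s^j\psi\in b\kappa_{k-4+j}+\Pp_{k-4+j}\quad(j\geq0)\qquad\text{and}\qquad\psi_t\in-ab\kappa_k+\Pp_k .
\end{equation}
At $x=0,1$ we have $V=\partial_xV=0$ for all $t$, and hence $\psi_t=\partial_s(\psi_t)=0$. By \eqref{eq:diss},
\[
\partial_t(\psi_{ss})=\partial_s^2(\psi_t)+2\kappa V\psi_{ss}+(\kappa V)_s\psi_s .
\]
For $Y\defeq\frac12\|\psi_{ss}\|_2^2$, two integrations by parts without boundary terms thus give
\[
Y'=\int\psi_t\,\partial_s^4\psi\dd s+\int\Big(\tfrac32\kappa V\psi_{ss}^2+(\kappa V)_s\psi_s\psi_{ss}\Big)\dd s .
\]
By \eqref{eq:P} and \eqref{eq:psi}, the first integral is at most $-\int ab^2\kappa_k^2\dd s+C\Lambda_k^{2k-1/2}$. The second integral and $Y$ are at most $C\Lambda_k^{2k-1}$, because
\[
\|\kappa V\|_\infty\leq C\Lambda_k^3,\qquad\|(\kappa V)_s\|_\infty\leq C\Lambda_k^4,\qquad\|\psi_s\|_2\leq C\Lambda_k^{k-3},\qquad\|\psi_{ss}\|_2\leq C\Lambda_k^{k-2}.
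\]
Consequently,
\[
Y'+Y\leq-c(\Lambda_k-1)^{2k}+C\Lambda_k^{2k-1/2}.
\]
The right-hand side is bounded above as a function of $\Lambda_k\geq1$, so $Y$ is bounded on $[0,T)$. Now use \eqref{eq:psi} with $j=2$, and \eqref{eq:P} with $k-2$ in place of $k$:
\[
c(\Lambda_{k-2}-1)^{k-2}\leq\|b\kappa_{k-2}\|_2\leq\sqrt{2Y}+C\Lambda_{k-2}^{k-5/2}.
\]
So $\Lambda_{k-2}$ is bounded, and with it $\|\kappa_i\|_\infty$ for all $i<k-2=4m+4$.
\end{proof}

The next lemma serves both for $T<\infty$ and for $T=\infty$.

\begin{lemma}\label{lem:limit}
Suppose that \eqref{eq:len} holds and that $\int_0^T\|\partial_s^jV\|_\infty\dd t<\infty$ for all $j\in\N_0$. Then $u(t)$ converges smoothly to an immersion $[0,1]\to\H^2$ as $t\nearrow T$.
\end{lemma}

\begin{proof}
Let $\rho\defeq\log|\partial_xu|_g$. By Proposition~\ref{prop:bounds}, the functions $\partial_t\rho=-\kappa V$ and $\partial_tu=VN\in\R^2$, and all their $s$-derivatives, have supremum norms that are integrable over $(0,T)$. In particular, $\rho$ is bounded. Since $\partial_x=e^\rho\partial_s$, the operator $\partial_x^j$ is a linear combination of $\partial_s,\dots,\partial_s^j$ whose coefficients are polynomials in $e^\rho,\partial_x\rho,\dots,\partial_x^{j-1}\rho$. By induction on $j$, $\|\partial_t\partial_x^j\rho\|_\infty$ is integrable and $\partial_x^j\rho$ is bounded. So each $\|\partial_t\partial_x^ju\|_\infty$ is integrable, and $u(t)$ converges smoothly. The limit is an immersion into $\H^2$ because $\rho$ is bounded and $y\geq c$.
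\end{proof}

\begin{theorem}\label{thm:global}
If a maximal solution of \eqref{eq:flow} satisfies \eqref{eq:len}, then $T=\infty$.
\end{theorem}

\begin{proof}
Suppose that $T<\infty$. Each $\partial_s^jV$ is bounded by Proposition~\ref{prop:bounds}, so Lemma~\ref{lem:limit} applies. Equation \eqref{eq:curve} expresses all derivatives of $u$ through its $x$-derivatives. Hence $f=f_u$ extends to a smooth family of immersions on $[0,T]\times\Sigma$. By Lemma~\ref{lem:wp}(b), it is not maximal.
\end{proof}

\section{Convergence}\label{sec:conv}

\subsection{The \L ojasiewicz--Simon gradient inequality by shooting}

The classical inequality of \L ojasiewicz \cite{Lo} says the following. If $F$ is real analytic near $z_*\in\R^n$, then there are $\beta\in[\frac12,1)$ and $C>0$ with
\begin{equation}\label{eq:Loj}
|F(z)-F(z_*)|^\beta\leq C|\nabla F(z)|\qquad\text{for all $z$ near $z_*$.}
\end{equation}

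\begin{proposition}\label{prop:LS}
Fix $q_0,q_1\in\H^2\times\R$, a number $E\in\R$ and a compact set $K\subseteq\R^2\times(0,\infty)$. There are $\beta\in[\frac12,1)$ and $C,\varepsilon>0$ such that
\[
|\E(u)-E|^\beta\leq C\|G\|_2
\]
for every smooth immersion $u\colon[0,1]\to\H^2$ satisfying
\[
(u,\vartheta)(0)=q_0,\quad(u,\vartheta)(1)=q_1,\quad z_u\defeq\big(\kappa(0),\kappa_s(0),\Ll(u)\big)\in K\quad\text{and}\quad|\E(u)-E|\leq\varepsilon .
\]
\end{proposition}

\begin{proof}
All constants in this proof depend only on $q_0$, $q_1$, $E$ and $K$. Parametrize $u$ with constant hyperbolic speed, let $h\colon[0,1]\to\R$ be the function $G$ of this curve, and set $\delta\defeq\|h\|_{L^2(\dd x)}\leq C\|G\|_2$. We will choose $\varepsilon\leq1$, so we may assume that $\delta\leq1$.

\textbf{Step 1:} Shooting. For $z\in\R^2\times(0,\infty)$ and $\tau\in[0,1]$, let $U=(v,\vartheta,\kappa,\kappa_1)$, with values in $\H^2\times\R^3$, solve
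\begin{equation}\label{eq:ode}
\partial_xU=z_3\big(v^{(2)}\cos\vartheta,\ v^{(2)}\sin\vartheta,\ \kappa-\cos\vartheta,\ \kappa_1,\ \kappa-\tfrac12\kappa^3+\tau h\big),\qquad U(0)=(q_0,z_1,z_2).
\end{equation}
By \eqref{eq:frame}, $v=v_{z,\tau}$ is a curve of constant speed $z_3$ with curvature $\kappa$ and with $G=\tau h$. By uniqueness, $v_{z_u,1}=u$. The system \eqref{eq:ode} implies
\[
\Big|\partial_x\sqrt{1+\kappa_1^2+(\tfrac12\kappa^2-1)^2}\Big|\leq z_3|h|\qquad\text{and}\qquad|\partial_xv|_g=z_3 .
\]
So $U$ exists on all of $[0,1]$, and for $z\in K$ it stays in a fixed compact subset of $\H^2\times\R^3$. Gronwall's lemma, applied to the linearization of \eqref{eq:ode}, then gives
\begin{equation}\label{eq:gron}
|\partial_zU|\leq C\qquad\text{and}\qquad|\partial_\tau U|\leq C\delta\qquad\text{for }z\in K\text{ and }\tau,x\in[0,1].
\end{equation}

\textbf{Step 2:} A corrected energy. The curve $v$ may miss the boundary data at $x=1$. To compensate for this, set
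\[
\Phi(z,\tau)\defeq(v,\vartheta)(1)-q_1,\qquad\ell(z,\tau)\defeq\lambda(U(1)),\qquad F(z,\tau)\defeq\E(v)-\langle\ell,\Phi\rangle .
\]
Let a dot denote the derivative with respect to one of $z_1,z_2,z_3,\tau$. The boundary term in \eqref{eq:first} vanishes at $x=0$ and equals $\langle\ell,\dot\Phi\rangle$ at $x=1$. Thus
\begin{equation}\label{eq:dF}
\dot F=2\tau\int h\,\langle\dot v,N\rangle_g\dd s-\langle\dot\ell,\Phi\rangle .
\end{equation}
We have $\Phi(z_u,1)=0$ and $F(z_u,1)=\E(u)$. By \eqref{eq:gron}, $|\Phi(z_u,\tau)|\leq C\delta$ for all $\tau$. Inserting this and \eqref{eq:gron} into \eqref{eq:dF} gives $|\partial_zF|\leq C\delta$ and $|\partial_\tau F|\leq C\delta^2$ at the points $(z_u,\tau)$. For $F_0\defeq F(\cdot,0)$, we conclude that
\begin{equation}\label{eq:compare}
|\nabla F_0(z_u)|\leq C_1\delta\qquad\text{and}\qquad|\E(u)-F_0(z_u)|\leq C_1\delta^2 .
\end{equation}

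\textbf{Step 3:} Conclusion. For $\tau=0$, the system \eqref{eq:ode} is analytic and does not involve $h$. So $F_0$ is independent of $u$, and it is real analytic on $\R^2\times(0,\infty)$ by analytic dependence on initial values and parameters. Cover the compact set $K\cap\{F_0=E\}$ by finitely many open sets on which \eqref{eq:Loj} holds, and let $\beta$ be the largest exponent. For small $\varepsilon\in(0,\frac12]$, these sets also cover $K\cap\{|F_0-E|\leq2\varepsilon\}$, so that $|F_0-E|^\beta\leq C|\nabla F_0|$ there.

If $C_1\delta^2>\varepsilon$, the claim is trivial. Otherwise $|F_0(z_u)-E|\leq2\varepsilon$, and \eqref{eq:compare} together with $2\beta\geq1$ gives
\[
|\E(u)-E|^\beta\leq|F_0(z_u)-E|^\beta+(C_1\delta^2)^\beta\leq C\delta .\qedhere
\]
\end{proof}

\subsection{Convergence of the flow}

We follow \L ojasiewicz's argument, but integrate a power of the velocity slightly below $1$. This known device (see, e.g., \cite{CM}) leaves room for interpolation.

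\begin{theorem}\label{thm:conv}
If a maximal solution of \eqref{eq:flow} satisfies \eqref{eq:len}, then $u(t)$ converges smoothly, as $t\to\infty$, to an immersion $u_\infty$ with $G=0$. In particular, $f_{u_\infty}$ is a Willmore surface.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:global}, $T=\infty$. Let $E\defeq\lim_{t\to\infty}\E(u(t))$ and $e(t)\defeq\E(u(t))-E\geq0$. If $e$ vanishes at some time, then $V=0$ from then on by \eqref{eq:diss}, and we are done. So let $e>0$. By Proposition~\ref{prop:bounds} and the length bounds, $z_{u(t)}$ stays in a compact subset of $\R^2\times(0,\infty)$. For all large $t$, Proposition~\ref{prop:LS} and \eqref{eq:diss} therefore give
\[
e^\beta\leq C\|V\|_2\qquad\text{and}\qquad\|V\|_2^2\leq-Ce' .
\]
Choose $\alpha\in(0,1)$ with $\beta(2-\alpha)<1$. Then
\[
\|V\|_2^\alpha=\|V\|_2^2\,\|V\|_2^{\alpha-2}\leq-Ce'\,e^{-\beta(2-\alpha)}
\]
for large $t$, so $\int_0^\infty\|V\|_2^\alpha\dd t<\infty$. All norms $\|\partial_s^kV\|_2$ are bounded by Proposition~\ref{prop:bounds}. Taking $k$ large in \eqref{eq:GN}, we get $\|\partial_s^jV\|_\infty\leq C\|V\|_2^\alpha$ for each $j$. By Lemma~\ref{lem:limit}, $u(t)$ converges smoothly to an immersion $u_\infty$. Since $\|aG\|_\infty=\|V\|_\infty$ is integrable in time, $u_\infty$ has $G=0$. The last claim follows from \eqref{eq:grads}.
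\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $f(t,\cdot)=f_{u(t)}$, and $\E(u(t))\leq\E(u_0)\leq8$ by \eqref{eq:BG} and \eqref{eq:diss}. If the energy is constant in time, then $V=0$ and \eqref{eq:len} is trivial. Otherwise there is $t_0<T$ with $\E(u(t))\leq\E(u(t_0))<8$ for all $t\geq t_0$. The length is then bounded on $[t_0,T)$ by Theorem~\ref{thm:geo}(b), and on $[0,t_0]$ by continuity. So Theorems~\ref{thm:global} and~\ref{thm:conv} give global existence and smooth convergence to the Willmore surface $f_{u_\infty}$. All curves $u(t)$ and $u_\infty$ have elastic energy at most $8$. By Theorem~\ref{thm:geo}(a) they are embedded, and hence so are their surfaces of revolution.
\end{proof}

\begin{remark}
Smoothness at $t=0$ is inessential. Suppose that $f_{u(t)}$ is a smooth solution only for $t>0$, and that $u(t)\to u_0$ in $W^{2,2}$ as $t\searrow0$. Then still $\E(u(t))\leq\E(u_0)\leq8$. One applies Theorem~\ref{thm:main} from a positive time on, and Theorem~\ref{thm:geo}(a) at the earlier times.
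\end{remark}

\section{Optimality discussion}\label{sec:opt}

The conserved vector $J$ below represents the Killing field of Langer--Singer \cite{LS}. Singularities of the hyperbolic elastic flow with such boundary data are studied in \cite{S23}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If the length were bounded, Theorem~\ref{thm:conv} would give a curve with $G=0$ and the stated boundary data. View it as a unit speed curve $\gamma=(\gamma_0,\gamma_1,\gamma_2)$, defined on $[0,L]$, in the hyperboloid $\{\gamma_0^2-\gamma_1^2-\gamma_2^2=1,\ \gamma_0>0\}$. After an isometry, $\gamma'(0)=(0,1,0)$. From $\gamma''=\gamma+\kappa N$ and $N'=-\kappa\gamma'$ we see that
\[
J\defeq\kappa'\gamma'-\kappa\gamma-\tfrac12\kappa^2N\qquad\text{satisfies}\qquad J'=G\gamma'=0 .
\]
Since $(\gamma,\gamma',N)(L)=(\gamma,-\gamma',-N)(0)$, the identity $J(L)=J(0)$ gives $\kappa(L)^2=-\kappa(0)^2$. Thus $\kappa(0)=0$ and $J=\kappa'(0)(0,1,0)$. Up to a fixed sign, $N$ is the Lorentzian cross product of $\gamma$ and $\gamma'$. Taking the Lorentzian inner product of $J$ with $N$, we find
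\[
\tfrac12\kappa^2=\pm\kappa'(0)(\gamma_0\gamma_2'-\gamma_2\gamma_0')=\pm\kappa'(0)\,\gamma_0^2\,(\gamma_2/\gamma_0)' .
\]
Hence $\int_0^L\kappa^2\gamma_0^{-2}\dd s=0$. So $\gamma$ is a geodesic, which contradicts $\gamma(L)=\gamma(0)$.

For the second claim, we flatten the ends of a small catenoid. Fix a smooth function $\chi$ with $\chi=1$ on $[0,\frac13]$ and $\chi=0$ on $[\frac23,1]$. For $0<\varepsilon<\frac13$, let $u_0$ be the affine reparametrization on $[0,1]$ of
\[
x\mapsto\big(\varepsilon x\,\chi(\varepsilon\cosh x),\ \varepsilon\cosh x\big),\qquad|x|\leq\operatorname{arcosh}(1/\varepsilon).
\]
This is an immersion with the required boundary data. Where $y\leq\frac13$, the surface $f_{u_0}$ is a catenoid, so $H=0$. The remainder consists of two graphs over the annulus $\frac13\leq y\leq1$, with $C^2$-norms of order $\varepsilon|\log\varepsilon|$. Therefore $\W(f_{u_0})\to0$ as $\varepsilon\searrow0$. A maximal solution exists by Lemma~\ref{lem:wp}(c).
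\end{proof}

\appendix

\section{On local well-posedness}\label{app:wp}

As in \cite[Appendix C]{S}, we rely on standard short-time theory. For completeness, we state what is used and recall the usual reduction to a scalar equation. Consider, for a real function $w$ on $\Sigma$, the problem
\begin{equation}\label{eq:scalar}
\begin{cases}
\partial_tw=-M^{ijkl}(\cdot,w,Dw)\,\partial_{ijkl}w+B(\cdot,w,Dw,D^2w,D^3w)&\text{in }\Sigma,\\
w=\partial_xw=0&\text{on }\partial\Sigma,\\
w=0&\text{at }t=t_0 .
\end{cases}
\end{equation}
Here $M$ and $B$ are smooth for small $|w|$, and $M^{ijkl}\zeta_i\zeta_j\zeta_k\zeta_l>0$ for $\zeta\neq0$. Then \eqref{eq:scalar} has at most one smooth solution for $t\geq t_0$. It has one for a short time if the compatibility conditions hold, that is, if all derivatives $\partial_t^mw(t_0,\cdot)$, computed formally from the equation, satisfy the boundary conditions. This is the classical consequence of the linear Schauder theory in \cite{So} and the contraction principle.

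\begin{lemma}\label{lem:wp}
\begin{enumerate}[(a)]
\item Solutions of \eqref{eq:flow} are unique and have the form $f(t,\cdot)=f_{u(t)}$ with immersions $u(t)\colon[0,1]\to\H^2$.
\item If $T<\infty$ and a solution extends to a smooth family of immersions on $[0,T]\times\Sigma$, then it is not maximal.
\item If $f_{u_0}$ is smooth and is planar near each boundary circle, then \eqref{eq:flow} has a maximal solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a solution that is smooth up to and including the time $t_0$. Let $\bar f\defeq f(t_0,\cdot)$ have the normal $\bar\nu$, and extend $\bar f$ to a slightly longer cylinder. For $t$ near $t_0$, the inverse function theorem gives a unique representation
\[
f(t,\cdot)=(\bar f+w(t,\cdot)\bar\nu)\circ\xi_t
\]
with $w$ small and $\xi_t$ close to the identity in $C^1$. As $\xi_t$ fixes $\partial\Sigma$, it is a diffeomorphism of $\Sigma$. The boundary conditions and the normal part of \eqref{eq:flow} become \eqref{eq:scalar} with $M^{ijkl}=\frac12g_w^{ij}g_w^{kl}$, where $g_w$ is the metric of $\bar f+w\bar\nu$. The tangential part says that $\xi_t$ is the flow of the vector field on $\Sigma$ that corresponds to the tangential part of $-\partial_tw\,\bar\nu$. This field is determined by $w$ and vanishes on $\partial\Sigma$. Conversely, a solution of \eqref{eq:scalar} composed with this flow solves \eqref{eq:flow}.

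(a) Uniqueness for \eqref{eq:scalar} and for ordinary differential equations now gives uniqueness for \eqref{eq:flow}. The group $O(2)$ acts on $\Sigma$ through $\S^1$, and on $\R^3$ by fixing the first axis. For $R\in O(2)$, the family $R^{-1}\circ f(t,\cdot)\circ R$ also solves \eqref{eq:flow}, so it equals $f$. Using the reflection $\varphi\mapsto-\varphi$, we get $f(t,x,0)=(u(t,x),0)$ for a planar curve $u(t)$, and the rotations give $f(t,\cdot)=f_{u(t)}$. Since $f(t,\cdot)$ is an immersion, so is $u(t)$, and $u^{(2)}\neq0$. By continuity, $u^{(2)}>0$.

(b) Take $t_0=T$. Then $w$ is a smooth solution on an interval ending at $T$, so the compatibility conditions hold at $T$. The solution starting there continues $w$ smoothly, because the equation determines all derivatives at $t=T$.

(c) Take $t_0=0$ and $\bar f=f_{u_0}$. Near $\partial\Sigma$, the function $w=0$ solves the equation, so all formal time derivatives vanish there. A solution therefore exists for a short time, and by (a) it extends to a maximal one.
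\end{proof}

\end{document}
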